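\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\HH{{\mathcal H}^{d-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Per}{Per}
\numberwithin{equation}{section}

\title{A necessary and sufficient condition for the locality\\ of variational limits of nonlocal energies on partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We consider $\Gamma$-limits of double integrals defined on functions with values in a finite set $Y$. Alicandro, Fusco and Leone obtained a surface energy in the limit when the kernels lie between two multiples of a radial approximate identity. We determine exactly when this happens, assuming only that the costs of different pairs of phases are comparable. The limit is a surface energy on $BV(\Omega;Y)$ if and only if, for one pair of phases, it has surface growth on cubes and is additive on coordinate slabs. Consequently, in a class of mutually comparable kernels either all limits are local or none is. Without comparability, we show that a bound on the mass of the kernels suffices to represent the limit on $BV(\Omega;Y)$ as a surface energy plus an explicit double integral.

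\section{Introduction}

A system with finitely many phases is described by a function $u$ from an open set $\Omega\subset\rr^d$ to a finite set $Y$. If its points interact in pairs, as in models of Ising or Potts type and in the theory of fractional perimeters, its energy has the form
\begin{equation}\label{intro1}
F_\e(u)=\int_\Omega\int_\Omega f_\e(x,y,u(x),u(y))\,dx\,dy ,
\end{equation}
where $f_\e\ge0$ vanishes when the two phases coincide. Macroscopic theories use instead surface energies
\begin{equation}\label{intro2}
\int_{S_u}\varphi(x,u^+,u^-,\nu_u)\,d\HH ,
\end{equation}
whose variational study goes back to Ambrosio and Braides \cite{AB}. We ask which sequences \eqref{intro1} produce \eqref{intro2} in the limit.

For translation invariant kernels this question belongs to the theory initiated by Bourgain, Brezis and Mironescu \cite{BBM}. We refer to \cite{P} for $\Gamma$-convergence, and to \cite{ADM,GM} for fractional energies with two or more phases. In the translation invariant setting, necessary and sufficient conditions for the Bourgain--Brezis--Mironescu formula were found in \cite{DDP,GS}, where limits with both a local and a nonlocal term also appear. For heterogeneous interactions, sufficient conditions are known: see \cite{AG} for spin systems, \cite{Pe} for Kac energies with continuous coefficients, and \cite{BDM} for sums of local and nonlocal integrals on $W^{1,p}$, $p>1$.

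The result closest to ours is due to Alicandro, Fusco and Leone \cite[Theorem 3.1]{AFL}. Their hypothesis is that, for $a\ne b$,
\begin{equation}\label{AFLhyp}
C_1\frac{\rho_\e(y-x)}{|y-x|}\le f_\e(x,y,a,b)\le C_2\frac{\rho_\e(y-x)}{|y-x|},
\end{equation}
where the functions $\rho_\e$ are radial, have unit mass, and concentrate at the origin. They prove that a subsequence of $F_\e$ $\Gamma$-converges to a functional of the form \eqref{intro2} with domain $BV(\Omega;Y)$. They also give two examples with a nonlocal limit in the absence of concentration.

Our main result, Theorem \ref{main}, replaces $\rho_\e(y-x)/|y-x|$ by an \emph{arbitrary} symmetric kernel $J_\e(x,y)$ with values in $[0,+\infty]$, and characterizes the validity of the representation. The $\Gamma$-limit is a surface energy on $BV(\Omega;Y)$ if and only if the following two evidently necessary conditions hold for a single pair of phases:
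\begin{itemize}
\item a cube of side $r$ costs at most $Cr^{d-1}$;
\item a coordinate slab costs at least as much as its two faces taken separately.
\end{itemize}
The same theorem shows that the answer depends on $J_\e$ only, and not on the number of phases or on the choice of $f_\e$ within the bounds. In particular, every theorem giving a local limit for a two-phase nonlocal perimeter extends to all multiphase energies with comparable kernels.

Our second result, Theorem \ref{main2}, dispenses with two-sided bounds altogether. It only requires that the mass of the interactions involving an open set be asymptotically bounded by a multiple of its volume. This condition is in the spirit of the equi-integrability used by Carbone and Sbordone \cite{CS} for local integrals. The limit is then a surface energy, given by a cell formula, plus a double integral, given by a weak limit of the kernels. This contains \cite[Theorem 3.1]{AFL}, including its localized form.

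The proof of Theorem \ref{main} is in Section \ref{sec:main}. Its last part follows the localization method \cite{DM,BD} and uses the representation theorem of \cite{BFLM}, as in \cite{AFL}. The difficulty is that, with no information on $J_\e$, there are no cut-off functions at our disposal. Moreover, sets of vanishing volume may transmit interactions over a finite distance, like the thin fibres of \cite{BB}. We build coordinates adapted to $J_\e$ out of nested recovery sequences for half-spaces; they play the role of correctors. The key step, Proposition \ref{key}, deduces from additivity on slabs that such thin sets can be cut at no cost along the level sets of these coordinates. Theorem \ref{main2} is proved in Section \ref{sec:main2} by blow-up \cite{FM} and by a covering argument modelled on \cite{BFLM}. There we join competitors by averaging over level sets, as in \cite{ADM,AFL}.

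Section \ref{sec:ex} contains examples. They show, among other things, that comparability cannot be removed from Theorem \ref{main}, and that without coerciveness the limit is not determined by its values on $BV(\Omega;Y)$.

\section{Notation and Preliminaries}

Throughout, $d\ge1$, $\Omega\subset\rr^d$ is a bounded open set with Lipschitz boundary, and $Y\subset\rr^m$ is a finite set with at least two elements. The parameter $\e$ runs through a sequence tending to $0$, and subsequences are not relabelled. Cubes and boxes have sides parallel to the axes, $\omega_{d-1}$ is the volume of the unit ball of $\rr^{d-1}$, and $E^2:=E\times E$. Convergence of sets means convergence in measure, and $0\cdot\infty=0$. The letters $c,C$ denote positive constants.

All $\Gamma$-limits refer to the strong $L^1$ topology. Every sequence of functionals has a $\Gamma$-convergent subsequence, and the $\Gamma$-limsup at a point is the supremum of the $\Gamma$-liminfs along subsequences \cite{DM}.

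We write $BV(A;Y)$ for the $Y$-valued functions whose level sets have finite perimeter in $A$. The symbols $S_u$, $u^\pm$, $\nu_u$ denote the jump set, the traces and the normal \cite{AFP}. The function $u_{x,a,b,\nu}(y)$ equals $a$ if $\langle y-x,\nu\rangle>0$ and $b$ otherwise. If $A$ is bounded and Lipschitz, every $u\in BV(A;Y)$ has an extension in $BV_{\rm loc}(\rr^d;Y)$ with
\begin{equation}\label{ext}
\HH(S_u\cap\partial A)=0 .
\end{equation}
To see this, extend each $\chi_{\{u=a\}}$ by \cite[Proposition 3.21]{AFP}, select a superlevel set by the coarea formula, and resolve overlaps and gaps by a fixed rule.

Given a grid $\mathcal Q$ of cubes of side $r$, let $u_{\mathcal Q}$ be equal on each $Q\in\mathcal Q$ to the most frequent value of $u$ in $Q$, ties being broken by a fixed order. Let $Q^*$ be the open cube of side $3r$ concentric with $Q$. The Poincar\'e inequality in $BV$ gives
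\begin{align}
&|\{u_{\mathcal Q}\ne u\}\cap Q|\le Cr\,\HH(S_u\cap Q^*),\label{grid1}\\
&\HH(S_u\cap Q^*)\ge c\,r^{d-1}\quad\text{if $u_{\mathcal Q}$ is not constant on $Q^*$.}\label{grid2}
\end{align}
Indeed, in the second case two phases each fill a fixed fraction of $Q^*$.

We denote by $\mathcal R$ the countable family of finite unions of bounded open boxes with rational vertices. We shall use the De Giorgi--Letta criterion \cite[Theorem 10.2]{BD}: an increasing function on open sets which vanishes on $\emptyset$ and is subadditive, superadditive and inner regular is the restriction of a Borel measure. We shall also use \cite[Theorem 3]{BFLM}, which reads as follows.

\begin{theorem}\label{BFLM}
Let $\Omega'$ be a bounded open set, and let $G(u,A)$ be defined for $u\in BV(\Omega';Y)$ and $A\subset\Omega'$ open. Suppose that $G(u,\cdot)$ is the restriction of a Radon measure, that $G(\cdot,A)$ is $L^1$-lower semicontinuous and depends only on $u|_A$, and that
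$c\,\HH(S_u\cap A)\le G(u,A)\le C\,\HH(S_u\cap A)$.
Then there is a function $\psi$ such that $G(u,A)=\int_{S_u\cap A}\psi(x,u^+,u^-,\nu_u)\,d\HH$ for all $u$ and $A$.
\end{theorem}

\section{Setting of the problem and main results}

Let $f_\e:\Omega^2\times Y^2\to[0,+\infty]$ be Borel functions with $f_\e(x,y,a,a)=0$. For a measurable set $A\subset\Omega$ put
\[
F_\e(u,A):=\int_A\int_A f_\e(x,y,u(x),u(y))\,dx\,dy,\qquad F_\e(u):=F_\e(u,\Omega).
\]
We call a functional on $L^1(\Omega;Y)$ a \emph{surface energy} if its restriction to $BV(\Omega;Y)$ has the form \eqref{intro2} with $\varphi$ nonnegative and bounded.

The only hypothesis of the first theorem is the following.
\begin{itemize}
\item[(C)] \emph{(Comparability)} There are symmetric Borel functions $J_\e:\Omega^2\to[0,+\infty]$ and constants $0<C_1\le C_2$ such that $C_1J_\e(x,y)\le f_\e(x,y,a,b)\le C_2J_\e(x,y)$ whenever $a\ne b$.
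\end{itemize}
Replacing $f_\e(x,y,a,b)$ by its average with $f_\e(y,x,b,a)$ does not change $F_\e$. After this replacement, (C) just says that any two pairs of distinct phases have comparable costs. We associate with $J_\e$ the nonlocal perimeter
\[
P_\e(E):=\int_\Omega\int_\Omega J_\e(x,y)\,|\chi_E(x)-\chi_E(y)|\,dx\,dy ,
\]
which is itself an energy satisfying (C), with $Y=\{0,1\}$. Once two phases $a\ne b$ are fixed, $u_E$ denotes the function equal to $b$ on $\Omega\cap E$ and to $a$ on $\Omega\setminus E$.

\begin{theorem}\label{main}
Assume {\rm(C)}, and pass to a subsequence along which $F_\e$ and $P_\e$ $\Gamma$-converge, to $F$ and $P_0$ respectively. The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $F$ is a surface energy;
\item[\rm(ii)] $P_0$ is a surface energy;
\item[\rm(iii)] there are two phases $a\ne b$ and a constant $\Lambda$ such that
\begin{align}
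&F(u_Q)\le\Lambda r^{d-1}&&\text{for every cube $Q\subset\rr^d$ of side $r$,}\tag{G}\label{G}\\
&F(u_{\{s<x_i<t\}})\ge F(u_{\{x_i>s\}})+F(u_{\{x_i<t\}})&&\text{for all $s<t$ and $i=1,\dots,d$.}\tag{A}\label{A}
\end{align}
\end{itemize}
Moreover, $F=+\infty$ outside $BV(\Omega;Y)$ if and only if $P_0=+\infty$ on all sets of infinite perimeter in $\Omega$.
\end{theorem}

For $d\ge2$ the boundedness of $\varphi$ in (i) can be replaced by the finiteness of $F$ on $BV(\Omega;Y)$; see Remark \ref{finite}.

For the second theorem we drop (C). Set
\[
k_\e(x,y):=|x-y|\max_{a,b\in Y}f_\e(x,y,a,b),\qquad
m_\e(x):=\int_\Omega\big(k_\e(x,y)+k_\e(y,x)\big)\,dy ,
\]
and consider the following hypothesis.
\begin{itemize}
\item[(M)] \emph{(Mass bound)} There is $\Lambda$ such that $\displaystyle\limsup_{\e\to0}\int_Um_\e\,dx\le\Lambda|U|$ for every open $U\subset\Omega$.
\end{itemize}
Let $F'(\cdot,A)$ and $F''(\cdot,A)$ be the $\Gamma$-liminf and the $\Gamma$-limsup of $F_\e(\cdot,A)$ in $L^1(A;Y)$. Define
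\begin{equation}\label{cell}
\varphi_0(x,a,b,\nu):=\sup_{\eta>0}\ \inf_{r,U,v}\ \frac{F'(v,U)}{\omega_{d-1}r^{d-1}} .
\end{equation}
Here $0<r<\eta$, the set $U$ is open with $\overline{B_r(x)}\subset U\subset\Omega$, and $v\in L^1(U;Y)$ satisfies $|\{v\ne u_{x,a,b,\nu}\}\cap B_r(x)|<\eta r^d$. These constraints are open in $(x,\nu)$, so the infimum is upper semicontinuous. It is also monotone in $\eta$, hence $\varphi_0$ is a Borel function.

\begin{theorem}\label{main2}
Assume {\rm(M)}. There is a subsequence along which $F_\e$ $\Gamma$-converges to some $F$ and the following statements hold.
\begin{itemize}
\item[\rm(a)] The measures $\mu_\e^{ab}:=|x-y|f_\e(x,y,a,b)\,dx\,dy$ converge weakly$^*$ on $\overline\Omega{}^2$ to measures $\mu^{ab}$, both of whose marginals are at most $\Lambda\,dx$.
\item[\rm(b)] For every Lipschitz open set $A\subset\Omega$ and every $u\in BV(A;Y)$,
\begin{equation}\label{rep}
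F'(u,A)=F''(u,A)=\int_{S_u\cap A}\varphi(x,u^+,u^-,\nu_u)\,d\HH+N(u,A),
\end{equation}
where $\varphi:=\min\{\varphi_0,C\Lambda\}$, the constant $C$ depends only on $d$ and $\#Y$, and
\[
N(u,A):=\sum_{a\ne b}\int_{A^2\cap(\{u=a\}\times\{u=b\})}\frac{d\mu^{ab}(x,y)}{|x-y|}.
\]
\item[\rm(c)] $F$ is a surface energy if and only if $\iint_{\{|x-y|>\delta\}}k_\e\,dx\,dy\to0$ for every $\delta>0$. In this case $N=0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:AFL}
Condition (M) holds if $k_\e(x,y)\le\rho_\e(y-x)$ with $\rho_\e$ bounded in $L^1$; neither symmetry nor concentration is needed. By the Riemann--Lebesgue lemma it also holds for $f_\e=\e^{-d-1}f(x/\e,y/\e,a,b)$, if $f$ is invariant under simultaneous integer translations and $\int_{(0,1)^d}\int_{\rr^d}|x-y|f\,dy\,dx<+\infty$.

Suppose in addition that the \emph{lower} bound in \eqref{AFLhyp} holds for some radial, concentrating kernels of unit mass, possibly unrelated to the upper bound. Then $F'(u,A)=+\infty$ for $u\notin BV(A;Y)$, by \cite{P} (see \cite[Corollary 4.6]{AFL}). Thus Theorem \ref{main2} contains \cite[Theorem 3.1]{AFL}. It also covers the energies of variable order $f_\e=\e|x-y|^{-d-1+\e\alpha(x,y)}|a-b|$, for any Borel function $1\le\alpha\le2$.
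\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:main}

In this section (C) holds, and $F$, $P_0$ are as in the theorem. For $E\subset\rr^d$ we write $P_0(E):=P_0(E\cap\Omega)$. A \emph{link} is a pair $(x,y)\in\Omega^2$. We set
\[
\pi_\e:=J_\e\,dx\,dy,\qquad \cut u:=\{(x,y)\in\Omega^2:u(x)\ne u(y)\},\qquad \cut E:=\cut\chi_E .
\]
Then $P_\e(E)=\pi_\e(\cut E)$. The contribution of a set of links $\Sigma$ to $F_\e(u)$ lies between $C_1\pi_\e(\Sigma\cap\cut u)$ and $C_2\pi_\e(\Sigma\cap\cut u)$. It follows that
\begin{equation}\label{compare}
C_1\max_{a\in Y}P_0(\{u=a\})\le F(u)\le C_2\sum_{a\in Y}P_0(\{u=a\}).
\end{equation}
For the second inequality, take recovery sequences $E^a_\e$ for the level sets of $u$. Let $u_\e(x)$ be the first $a$ such that $x\in E^a_\e$, or a fixed phase if there is none. Then $u_\e\to u$ and $\cut u_\e\subset\bigcup_a\cut E^a_\e$.

The last assertion of the theorem follows from \eqref{compare}. Furthermore, \eqref{G} is equivalent to
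\begin{equation}\label{G0}
P_0(Q)\le Cr^{d-1}\quad\text{for every cube $Q$ of side $r$.}
\end{equation}
Note also that $P_0$ is invariant under complementation and subadditive under unions.

\subsection{Adapted coordinates}

Assume \eqref{G0}. Fix an integer $R$ with $\overline\Omega\subset(-R,R)^d$. Each set $\Omega^i_t:=\{x\in\Omega:x_i<t\}$ is the intersection of $\Omega$ with a cube of side $2R$. Hence $P_0(\Omega^i_t)\le M$ for a constant $M$.

\begin{lemma}\label{nested}
For $i=1,\dots,d$ and $t\in\QQ$ there are sets $H^i_{t,\e}\to\Omega^i_t$ with $P_\e(H^i_{t,\e})\to P_0(\Omega^i_t)$. They can be chosen increasing in $t$ for each $\e$, empty for $t\le-R$, and equal to $\Omega$ for $t\ge R$.
\end{lemma}

\begin{proof}
Let $E_\e$ and $E'_\e$ be recovery sequences for sets $E\subset E'$ on which $P_0$ is finite. The inequality
\[
P_\e(E_\e\cap E'_\e)+P_\e(E_\e\cup E'_\e)\le P_\e(E_\e)+P_\e(E'_\e)
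\]
and the liminf inequality show that $E_\e\cap E'_\e$ and $E_\e\cup E'_\e$ are again recovery sequences for $E$ and $E'$. Now treat the rationals of $(-R,R)$ one at a time. Let $s<t<r$, where $s$ and $r$ are the nearest levels already treated (initially $\pm R$). Take any recovery sequence $E_\e$ for $\Omega^i_t$ and put $H^i_{t,\e}:=(E_\e\cup H^i_{s,\e})\cap H^i_{r,\e}$.
\end{proof}

Define $\Phi_\e:\Omega\to[-R,R]^d$ by $\Phi^i_\e(x):=\inf\{t\in\QQ:x\in H^i_{t,\e}\}$. Then
\begin{equation}\label{Phi}
\{\Phi^i_\e<t\}\subset H^i_{t,\e}\subset\{\Phi^i_\e\le t\},
\end{equation}
and so $\Phi_\e$ converges in measure to the identity.

\subsection{Cutting thin sets}

To avoid repeated extractions, we take limits along a free ultrafilter $\mathcal U$ on the set of indices. Such limits always exist in $[0,+\infty]$, are additive, and lie between the lower and upper limits.

In this subsection a symbol without the index $\e$ may denote a sequence, and operations on sequences act termwise. For a sequence $\Sigma=(\Sigma_\e)$ of measurable sets of links, its \emph{mass} is
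\[
\|\Sigma\|:=\lim_{\mathcal U}\pi_\e(\Sigma_\e).
\]
In particular $\|\cut H^i_t\|=P_0(\Omega^i_t)\le M$. A sequence $D$ of subsets of $\Omega$ is \emph{thin} if $|D_\e|\to0$ and $\|\cut D\|<+\infty$. A sequence of sets of links is \emph{sparse} if it has the form $\Theta\cup D^2$ with $\|\Theta\|<+\infty$ and $D$ thin. Any two sparse sequences are contained in a third one.

\begin{proposition}\label{key}
Assume \eqref{G} and \eqref{A}. Then, for every free ultrafilter, every sparse $\Sigma$, every $i$ and every open interval $T_0$,
\begin{equation}\tag{Z}\label{Z}
\inf_{r\in T_0\cap\QQ}\|\Sigma\cap\cut H^i_r\|=0 .
\end{equation}
\end{proposition}

\begin{proof}
We omit the index $i$ and fix $\eta>0$.

\smallskip\noindent\emph{Step 1: an almost maximal sparse sequence.}
We claim that there are a sparse $\Sigma^*\supset\Sigma$ and an open interval $T\subset T_0$ with the following property:
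\begin{equation}\label{max}
\text{for every sparse $\Sigma'$, the set $\{r\in\QQ:\|(\Sigma'\setminus\Sigma^*)\cap\cut H_r\|<\eta\}$ is dense in $T$.}
\end{equation}
Suppose not, and start from $\Sigma^0:=\Sigma$. Since \eqref{max} fails for $(\Sigma^k,T_k)$, there are a sparse $\Sigma^{k+1}\supset\Sigma^k$ and an open interval $T_{k+1}\subset T_k$ such that $\|(\Sigma^{k+1}\setminus\Sigma^k)\cap\cut H_r\|\ge\eta$ for all rational $r\in T_{k+1}$. Then $\|\cut H_r\|\ge k\eta$ for rational $r\in T_k$. This is impossible when $k\eta>M$.

Write $\Sigma^*=\Theta^*\cup(D^*)^2$. Enlarging $\Theta^*$ preserves \eqref{max}, so we may assume $\cut D^*\subset\Theta^*$. Disjoint intervals $(p,q)$ give disjoint layers $H_q\setminus H_p$, and a link has an endpoint in at most two of them. Since $\|\Theta^*\|<+\infty$, we can therefore shrink $T$ to an interval $(p,q)$ with rational endpoints such that
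\begin{equation}\label{layer}
\|\{(x,y)\in\Theta^*:\ x\in H_q\setminus H_p\ \text{ or }\ y\in H_q\setminus H_p\}\|<\eta .
\end{equation}

\smallskip\noindent\emph{Step 2: choice of the cuts.}
Fix rationals $s<t$ in $T$. Let $u=(u_\e)$ and $v=(v_\e)$ be recovery sequences for $F(u_{\{x_i>s\}})$ and $F(u_{\{x_i<t\}})$. Both values are finite by \eqref{compare}. Put
\[
D_\e:=\{u_\e\ne u_{\Omega\setminus H_{s,\e}}\}\cup\{v_\e\ne u_{H_{t,\e}}\},\qquad
\Theta:=\cut u\cup\cut v\cup\cut H_s\cup\cut H_t .
\]
Then $|D_\e|\to0$, $\|\Theta\|<+\infty$ and $\cut D\subset\Theta$. Hence $\Sigma':=\Theta\cup D^2$ is sparse. We record two facts:
\begin{itemize}
\item a link outside $\Sigma'$ has both endpoints outside $D$, and belongs neither to $\cut H_s$ nor to $\cut H_t$;
\item a link outside $\Sigma^*$ has both endpoints outside $D^*$.
\end{itemize}
By \eqref{max} there are rationals $p<r_0<s<r_1<t<r_2<q$ such that $\|(\Sigma'\setminus\Sigma^*)\cap\cut H_{r_j}\|<\eta$ for $j=0,1,2$. Define
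\[
U:=(H_{r_1}\setminus H_{r_0})\setminus D^*,\qquad V:=(H_{r_2}\setminus H_{r_1})\setminus D^*,\qquad
\Xi:=(\Sigma'\cup\Sigma^*)\cap(\cut U\cup\cut V).
\]
A link in $\Xi$ has an endpoint in $(H_q\setminus H_p)\setminus D^*$. If the link belongs to $\Sigma^*$, it belongs to $\Theta^*$ and is counted in \eqref{layer}. Otherwise it belongs to $\Sigma'\setminus\Sigma^*$ and both its endpoints are outside $D^*$, so it lies in some $\cut H_{r_j}$. Therefore
\begin{equation}\label{Xi}
\|\Xi\|<4\eta .
\end{equation}

\smallskip\noindent\emph{Step 3: almost all the energy of $u$ lies in $U^2$.}
Let $w$ be equal to $u$ on $U$, to $v$ on $V$, and to $a$ elsewhere. Outside $D\cup D^*$ it coincides with $u_{H_t\setminus H_s}$. Thus $w_\e\to u_{\{s<x_i<t\}}$ and, by the two facts above, $\cut w\subset\Sigma'\cup\Sigma^*$. Since $w$ is constant outside $U\cup V$, we get $\cut w\subset U^2\cup V^2\cup\Xi$. Consequently
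\[
F_\e(w_\e)\le F_\e(u_\e)-C_1\pi_\e\big((\cut u_\e)\setminus U_\e^2\big)+F_\e(v_\e)+C_2\pi_\e(\Xi_\e)
\]
for small $\e$. We pass to the limit and use the liminf inequality, \eqref{A} and \eqref{Xi} to obtain
\begin{equation}\label{uU}
\|(\cut u)\setminus U^2\|\le4\eta\,C_2/C_1 .
\end{equation}

\smallskip\noindent\emph{Step 4: the same is true for $H_s$.}
Let $E:=(H_s\cap U)\cup(\{u=a\}\setminus U)$. Outside $D$ this sequence coincides with $H_s$. Hence $E_\e\to\Omega^i_s$ and $\cut E\subset\Sigma'$. We distinguish links with two, none or one of their endpoints in $U$, and find
\[
\cut E\subset(U^2\cap\cut H_s)\cup\big((\cut u)\setminus U^2\big)\cup\Xi .
\]
On the other hand $\|\cut H_s\|=P_0(\Omega^i_s)\le\|\cut E\|$. By \eqref{Xi} and \eqref{uU},
\[
\|(\cut H_s)\setminus U^2\|\le4\eta\,(1+C_2/C_1).
\]
Finally, $\|\Sigma^*\cap U^2\|<\eta$ by \eqref{layer}, because $U$ is disjoint from $D^*$. Thus $\|\Sigma\cap\cut H_s\|\le(5+4C_2/C_1)\eta$. Since $s\in T_0$ and $\eta$ is arbitrary, \eqref{Z} follows.
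\end{proof}

Observe that \eqref{G0} and \eqref{Z} involve only the kernels $J_\e$.

\begin{lemma}\label{cuts}
Assume \eqref{G0} and \eqref{Z}.
\begin{itemize}
\item[\rm(a)] For every $\delta>0$, $\ \|\{(x,y):|\Phi(x)-\Phi(y)|>\delta\}\|=0$.
\item[\rm(b)] Let $K\subset O\subset\rr^d$ with $K$ compact and $O$ open, let $\Sigma$ be sparse, and let $\eta>0$. There is a sequence $Z$ such that $\Phi^{-1}(K)\subset Z\subset\Phi^{-1}(O)$, $\|\cut Z\|<+\infty$ and $\|\Sigma\cap\cut Z\|<\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For rationals $s<t$, the sequence $H^i_s\times(\Omega\setminus H^i_t)$ is contained in $\cut H^i_r$ for every rational $r\in(s,t)$. It therefore has finite mass, so it is sparse, and by \eqref{Z} its mass is zero. By \eqref{Phi}, finitely many such sequences and their reflections cover the links in question.

(b) Cover $K$ by $n$ open boxes $\prod_i(s_i,t_i)$ whose closures lie in $O$. By \eqref{Z} we can enlarge them slightly so that all $s_i,t_i$ are rational and $\Sigma\cap\cut H^i_{s_i}$, $\Sigma\cap\cut H^i_{t_i}$ have mass less than $\eta/(2dn)$. Let $Z$ be the union of the corresponding $n$ sequences $\bigcap_i(H^i_{t_i}\setminus H^i_{s_i})$. The inclusions follow from \eqref{Phi}.
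\end{proof}

\subsection{Localization}

\begin{proposition}\label{suff}
Assume \eqref{G0}, and assume \eqref{Z} for every free ultrafilter. Then $F$ is a surface energy.
\end{proposition}

\begin{proof}
Extract a subsequence along which $u\mapsto F_\e(u,\Phi_\e^{-1}(A))$ $\Gamma$-converges in $L^1(\Omega;Y)$, for every $A\in\mathcal R$, to a limit $G_0(\cdot,A)$. Choose an ultrafilter containing this subsequence. For $A\subset\rr^d$ open set
\[
G(u,A):=\sup\{G_0(u,A'):A'\in\mathcal R,\ A'\Subset A\}.
\]
Then $G(\cdot,A)$ is lower semicontinuous, and $G(u,\cdot)$ is increasing, inner regular and superadditive. Moreover $G(u,\Omega')=F(u)$ for $\Omega':=(-R-1,R+1)^d$.

\smallskip\noindent\emph{Step 1: locality.}
Suppose that $u=v$ a.e.\ in $A\cap\Omega$. Let $A'\Subset A$ and $u_\e\to u$. The functions equal to $u_\e$ on $\Phi_\e^{-1}(A')$ and to $v$ elsewhere converge to $v$, because $|\Phi_\e^{-1}(A')\setminus A|\to0$. By symmetry, $G(u,A)=G(v,A)$. In particular $G(u,A)=0$ if $u$ is constant on $A\cap\Omega$.

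\smallskip\noindent\emph{Step 2: subadditivity.}
It is enough to show that
\begin{equation}\label{subadd}
G_0(u,A'\cup B')\le G_0(u,A)+G_0(u,B)
\end{equation}
for sets $A'\Subset A$ and $B'\Subset B$ in $\mathcal R$. We may assume that the right-hand side is finite. Let $u_\e$ and $v_\e$ be recovery sequences for its two terms, and choose open sets $A'\Subset A_1\Subset A_2\Subset A_3\Subset A$.

Lemma \ref{cuts}(b) gives a sequence $W$ with $\Phi^{-1}(\overline{A_3}\cap\overline{B'})\subset W\subset\Phi^{-1}(A\cap B)$ and $\|\cut W\|<+\infty$. The sequence $D_\e:=W_\e\cap\{u_\e\ne v_\e\}$ is thin, since
\[
\cut D_\e\subset\cut W_\e\cup\big(W_\e^2\cap(\cut u_\e\cup\cut v_\e)\big).
\]
Given $\eta>0$, the same lemma gives $Z$ with $\Phi^{-1}(\overline{A_1})\subset Z\subset\Phi^{-1}(A_2)$ and $\|D^2\cap\cut Z\|<\eta$. Let $w_\e:=u_\e$ on $Z_\e$ and $w_\e:=v_\e$ elsewhere, so that $w_\e\to u$.

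Fix $\delta>0$ smaller than $\dist(A',\rr^d\setminus A_1)$ and $\dist(A_2,\rr^d\setminus A_3)$. Consider a link with both endpoints in $\Phi_\e^{-1}(A'\cup B')$. By Lemma \ref{cuts}(a) we may assume $|\Phi_\e(x)-\Phi_\e(y)|\le\delta$. There are three cases.
\begin{itemize}
\item Both endpoints are in $Z_\e$. Then the cost of the link is counted in $F_\e(u_\e,\Phi_\e^{-1}(A))$.
\item Neither endpoint is in $Z_\e$. Then both are mapped into $B'$, and the cost is counted in $F_\e(v_\e,\Phi_\e^{-1}(B))$.
\item The link is in $\cut Z_\e$. Then both endpoints are mapped into $A_3\setminus A'$, hence into $A_3\cap B'$, and so they lie in $W_\e$. Unless the link is in $D_\e^2$, the function $w_\e$ agrees at both endpoints with $u_\e$, or at both with $v_\e$. Its cost is again counted in one of the two energies.
\end{itemize}
The remaining links cost at most $C_2\eta$ in the limit, and \eqref{subadd} follows. By the De Giorgi--Letta criterion, $G(u,\cdot)$ is the restriction of a Borel measure.

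\smallskip\noindent\emph{Step 3: growth.}
For $u\in BV(\Omega';Y)$ write $G(u,A):=G(u|_\Omega,A)$. Let $A'\Subset A\subset\Omega'$, let $\mathcal Q$ be a grid of small side $r$, and let $Q\in\mathcal Q$ meet $A'$. If $u_{\mathcal Q}$ is constant on $Q^*$, then $G(u_{\mathcal Q},Q^*)=0$. Otherwise, let $u'$ be equal to $u_{\mathcal Q}$ on $Q^*$ and constant elsewhere. Each level set of $u'$, or its complement, is a union of at most $3^d$ cubes of side $r$. By Step 1, \eqref{compare}, \eqref{G0} and \eqref{grid2},
\[
G(u_{\mathcal Q},Q^*)\le F(u')\le Cr^{d-1}\le C\,\HH(S_u\cap Q^*).
\]
Summing over $Q$ gives $G(u_{\mathcal Q},A')\le C\,\HH(S_u\cap A)$. We let $r\to0$, using \eqref{grid1} and lower semicontinuity, and then let $A'$ exhaust $A$. This yields
\begin{equation}\label{growth}
0\le G(u,A)\le C\,\HH(S_u\cap A).
\end{equation}

\smallskip\noindent\emph{Step 4: representation.}
Theorem \ref{BFLM} applies in $\Omega'$ to $G(u,A)+\HH(S_u\cap A)$. Hence $G$ has a density $\varphi$, and by \eqref{growth} we may truncate it so that $0\le\varphi\le C$. Given $u\in BV(\Omega;Y)$, extend it so that \eqref{ext} holds for $\Omega$. The measure $G(u,\cdot)$ vanishes on $\partial\Omega$ by \eqref{growth}, and on $\Omega'\setminus\overline\Omega$ by Step 1. Therefore
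\[
F(u)=G(u,\Omega')=\int_{S_u\cap\Omega}\varphi(x,u^+,u^-,\nu_u)\,d\HH .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A surface energy satisfies \eqref{G}, and satisfies \eqref{A} with equality. So (i) implies (iii). If (iii) holds, then \eqref{G0} and \eqref{Z} hold by Proposition \ref{key}. Applying Proposition \ref{suff} to $F_\e$ and to $P_\e$ gives (i) and (ii). If (ii) holds, then $P_0$ satisfies \eqref{G} and \eqref{A}. Proposition \ref{key}, applied to the two-phase energies $P_\e$, gives \eqref{Z}, and Proposition \ref{suff} gives (i).
\end{proof}

\begin{remark}\label{finite}
Let $d\ge2$. Suppose that on $BV(\Omega;Y)$ the functional $F$ is finite and has the form \eqref{intro2}, with $\varphi\ge0$ possibly unbounded. We show that (iii) holds. Condition \eqref{A} is immediate.

The sets of finite perimeter in $\Omega$ form a complete metric space for the distance $|E\triangle E'|+\Per(E\triangle E';\Omega)$. On this space $P_0$ is finite and lower semicontinuous, and $P_0(E\triangle E')\le P_0(E)+P_0(E')$. By Baire's theorem, $P_0$ is bounded in a neighbourhood of $\emptyset$. Given a small cube $Q$ of side $r$, let $E$ be the symmetric difference of $n\ge cr^{1-d}$ distinct cubes $Q_k$, concentric with $Q$ and with sides close to $r$. If $c$ is small, we can do this with $E\cap\Omega$ in that neighbourhood. The representation of $F(u_E)$ and \eqref{compare} give $\sum_kP_0(Q_k)\le C$. Hence $P_0(Q_k)\le Cr^{d-1}$ for some $k$. Letting the sides tend to $r$ proves \eqref{G0} for small cubes. The general case follows by subdivision.
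\end{remark}

\section{Proof of Theorem \ref{main2}}\label{sec:main2}

Assume (M). We fix a subsequence along which the measures $\mu^{ab}_\e$ converge, and $F_\e(\cdot,A)$ $\Gamma$-converges for $A=\Omega$ and for every $A\in\mathcal R$ contained in $\Omega$. The bound on the marginals in (a) follows from (M), since the measure of an open set is lower semicontinuous under weak$^*$ convergence. Inserting an element of $\mathcal R$ between two sets, we also see that
\begin{equation}\label{sandwich}
F''(v,B)\le F'(v,U)\qquad\text{for open sets }B\Subset U\subset\Omega .
\end{equation}

For $A\subset\Omega$ open and $u\in L^1(A;Y)$, let $N_u$ be the measure on $A^2$ equal to $|x-y|^{-1}\mu^{ab}$ on each set $\{u=a\}\times\{u=b\}$ with $a\ne b$, and to zero elsewhere. By (a), it does not depend on the Borel representative of $u$. Its total mass is $N(u,A)$. The functional $N$ may be infinite on $BV(A;Y)$, so we cannot subtract it and apply Theorem \ref{BFLM}. We identify the surface term directly.

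\begin{lemma}\label{offdiag}
If $D_\e\to D$ in $\Omega$, then
\begin{equation}\label{equi}
\limsup_{\e\to0}\int_{D_\e}m_\e\,dx\le\Lambda|D|.
\end{equation}
If $u_\e\to u$ in $L^1(A;Y)$, the \emph{energy measures} $e_\e:=\chi_{A^2}f_\e(x,y,u_\e(x),u_\e(y))\,dx\,dy$ converge locally weakly$^*$ to $N_u$ in $\rr^{2d}\setminus\{x=y\}$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Choose a subsequence which realizes the upper limit and satisfies $\sum_\e|D_\e\setminus D|<\eta$. All its sets lie in one open set of measure less than $|D|+2\eta$. So \eqref{equi} follows from (M).

For the second statement it suffices to show that $\chi_{E_\e\times E'_\e}\mu^{ab}_\e$ converges weakly$^*$ to $\chi_{E\times E'}\mu^{ab}$ whenever $E_\e\to E$ and $E'_\e\to E'$. By Lusin's theorem there are continuous functions $0\le g,g'\le1$ equal to $\chi_E,\chi_{E'}$ outside a set of measure less than $\eta$. By \eqref{equi} and the bound on the marginals, replacing either characteristic function by $g(x)g'(y)$ produces an error whose total variation is asymptotically at most $2\Lambda\eta$. For $g(x)g'(y)$ the convergence is clear.
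\end{proof}

Suppose now that the energies $F_\e(u_\e,A)$ converge to a finite limit and that $e_\e$ converges weakly$^*$ to $e$. Then $e$ is the sum of $N_u$ and of a measure on the diagonal. We identify the latter with a measure $\lambda$ on $\overline A$. Thus
\begin{equation}\label{split}
\lim_{\e\to0}F_\e(u_\e,A)=\lambda(\rr^d)+N(u,A).
\end{equation}
For $u\in BV(A;Y)$ we write $\sigma$ for the restriction of $\HH$ to $S_u\cap A$, and $\varphi_u:=\varphi_0(\cdot,u^+,u^-,\nu_u)$. At $\sigma$-a.e.\ $x$, the ratio $\sigma(B_r(x))/(\omega_{d-1}r^{d-1})$ tends to $1$ and the blow-up of $u$ is $u_{x,u^+,u^-,\nu_u}$.

\begin{proposition}\label{lower}
If \eqref{split} holds with a finite limit and $u\in BV(A;Y)$, then $\lambda\ge\varphi_u\sigma$.
\end{proposition}

\begin{proof}
The measures $\tau_\delta(B):=N_u(\{(x,y):x\in B,\ |x-y|\le\delta\})$ decrease to zero as $\delta\to0$, because $N(u,A)$ is finite. Hence their Radon--Nikodym derivatives with respect to $\sigma$ tend to zero $\sigma$-a.e. For $2r\le\delta$ we have $N_u(\overline{B_r(x)}{}^{\,2})\le\tau_\delta(\overline{B_r(x)})$. It follows that $N_u(\overline{B_r(x)}{}^{\,2})=o(r^{d-1})$ for $\sigma$-a.e.\ $x$.

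Fix $\gamma,\eta>0$. For $\sigma$-a.e.\ $x$ and small $r$, the choice $U=B_{(1+\gamma)r}(x)$, $v=u$ is admissible in \eqref{cell}. Moreover
\[
F'(u,U)\le e(\overline U{}^2)=\lambda(\overline U)+o(r^{d-1}).
\]
Letting $r\to0$, and then $\eta,\gamma\to0$, gives $\varphi_u(x)\le\frac{d\lambda}{d\sigma}(x)$.
\end{proof}

\begin{lemma}\label{apriori}
If $u\in BV_{\rm loc}(\rr^d;Y)$ and $V\subset\Omega$ is open, then
\[
F''(u,V)\le N(u,V)+C\Lambda\,\HH(S_u\cap\overline V),\qquad C=C(d,\#Y).
\]
\end{lemma}

\begin{proof}
Fix $r>0$ and put $\ell:=3\sqrt d\,r$ and $s_r:=\HH(S_u\cap\{\dist(\cdot,V)<\ell\})$. For $z\in[0,r)^d$, let $u^z$ be the function $u_{\mathcal Q}$ for the grid with vertices $z+r\mathbb Z^d$. By \eqref{grid1}, the set $D^z:=V\cap\{u^z\ne u\}$ has measure at most $Crs_r$.

The links with $|x-y|\ge r$ contribute to $F_\e(u^z,V)$ at most what they contribute to $F_\e(u,V)$, plus $r^{-1}\int_{D^z}m_\e$. By Lemma \ref{offdiag}, the upper limit of this sum is at most $N(u,V)+C\Lambda s_r$.

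Let now $x,y\in V$ with $|x-y|<r$. If $u^z(x)\ne u^z(y)$, then by \eqref{grid2} the point $x$ belongs to
\[
W:=\{x\in V:\HH(S_u\cap B_\ell(x))\ge c\,r^{d-1}\}.
\]
Fubini's theorem gives $|W|\le Crs_r$. The fraction of the shifts $z$ for which $x$ and $y$ lie in different cubes is at most $\sqrt d\,|x-y|/r$. Hence the contribution of these links, averaged in $z$, is at most $\sqrt d\,r^{-1}\int_Wm_\e$. By \eqref{equi} and Fatou's lemma, there is $z$ such that
\[
\liminf_{\e\to0}F_\e(u^z,V)\le N(u,V)+C\Lambda s_r .
\]
As $r\to0$ we have $u^z\to u$ in $L^1(V;Y)$ and $s_r\to\HH(S_u\cap\overline V)$. Lower semicontinuity gives the bound for $F'$. The argument applies to every subsequence, so the bound holds for $F''$.
\end{proof}

\begin{lemma}\label{replace}
Suppose that $F_\e(\cdot,A)$ $\Gamma$-converges to $F(\cdot,A)$. Let $u_\e$ be a recovery sequence for $F(u,A)<+\infty$ whose energy measures converge to $e$. Let $U_1,\dots,U_n\subset\rr^d$ be disjoint open sets, and let $U'_j$ be open sets with $\dist(U'_j,\rr^d\setminus U_j)\ge\delta_j>0$. Given $v_j\in L^1(A\cap U_j;Y)$, put $D_j:=A\cap U_j\cap\{v_j\ne u\}$. Then there is $w\in L^1(A;Y)$, equal to $u$ outside $\bigcup_jD_j$, such that
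\[
F(w,A)+\sum_je(U'_j\times U'_j)\le F(u,A)+\sum_j\Big(F''(v_j,A\cap U_j)+\frac{\Lambda|D_j|}{\delta_j}\Big).
\]
\end{lemma}

\begin{proof}
Let $v_{j,\e}\to v_j$ realize $F''(v_j,A\cap U_j)$. The sets $D_{j,\e}:=A\cap U_j\cap\{v_{j,\e}\ne u_\e\}$ converge to $D_j$. For $t\in(0,1)$ put $E_j^t:=\{x\in A:\dist(x,U'_j)<t\delta_j\}$. Let $w^t_\e$ be equal to $v_{j,\e}$ on $E_j^t$ and to $u_\e$ elsewhere.

A link with both endpoints in the same $E^t_j$ is counted in $F_\e(v_{j,\e},A\cap U_j)$. Any other link lies outside $\bigcup_jU'_j\times U'_j$. It has the same cost for $w^t_\e$ as for $u_\e$, unless for some $j$ one endpoint is in $D_{j,\e}\cap E^t_j$ and the other is outside $E_j^t$. For a given link and a given $j$, the values of $t$ for which this happens have measure at most $|x-y|/\delta_j$. The cost of the link is at most $k_\e(x,y)/|x-y|$. Hence
\[
F_\e(w^t_\e,A)+\sum_je_\e(U'_j\times U'_j)\le F_\e(u_\e,A)+\sum_jF_\e(v_{j,\e},A\cap U_j)+R_\e(t),
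\]
where $R_\e\ge0$ and $\int_0^1R_\e\,dt\le\sum_j\delta_j^{-1}\int_{D_{j,\e}}m_\e$. By Fatou's lemma and \eqref{equi}, there is $t$ with $\liminf_\e R_\e(t)\le\sum_j\Lambda|D_j|/\delta_j$. Take $w:=\lim_\e w^t_\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $A$ be Lipschitz and $u\in BV(A;Y)$. By \eqref{split} and Proposition \ref{lower},
\[
F'(u,A)\ge\int\varphi_u\,d\sigma+N(u,A).
\]
If $N(u,A)=+\infty$, this already proves \eqref{rep}. Assume then that $N(u,A)<+\infty$, and extend $u$ as in \eqref{ext}. For the upper bound we may pass to an arbitrary further subsequence along which $F_\e(\cdot,A)$ has a $\Gamma$-limit $F(\cdot,A)$, keeping $\varphi_0$ unchanged. By Lemma \ref{apriori}, $F(u,A)$ is finite. Let $e$ and $\lambda$ be associated with a recovery sequence, after one more extraction.

Apply Lemma \ref{replace} with $n=1$, $v_1=u$ and bounded open sets $U'\Subset U$. Then $w=u$, and Lemma \ref{apriori} gives
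\[
\lambda(U')+N(u,A\cap U')\le F''(u,A\cap U)\le N(u,A\cap U)+C\Lambda\,\sigma(\overline U).
\]
Letting $U'$ exhaust $U$ we get $\lambda(U)\le C\Lambda\sigma(\overline U)$ for all such $U$. Thus
\begin{equation}\label{ac}
\varphi_u\sigma\le\lambda\le C\Lambda\sigma .
\end{equation}
In particular, truncating $\varphi_0$ at $C\Lambda$ does not affect the surface integral.

Fix $\gamma\in(0,1)$. Let $x$ be a Lebesgue point of $\varphi_u$ with respect to $\sigma$ at which the density and blow-up properties recalled above hold. By \eqref{cell} and \eqref{sandwich}, there are arbitrarily small balls $B=B_r(x)\Subset A$ and functions $v\in L^1(B;Y)$ such that, with $B':=B_{(1-\gamma)r}(x)$,
\[
F''(v,B)\le\int_B(\varphi_u+\gamma)\,d\sigma,\qquad
|\{v\ne u\}\cap B|\le\gamma^2r\,\sigma(B),\qquad
\sigma(\overline B\setminus B')\le d\gamma\,\sigma(B).
\]
By the Vitali--Besicovitch covering theorem, finitely many such balls $B_j$ have disjoint closures which cover $S_u\cap A$ up to a set of $\sigma$-measure less than $\gamma$. By \eqref{ac}, $\lambda(\rr^d\setminus\bigcup_jB'_j)=O(\gamma)$. We apply Lemma \ref{replace} with $U_j=B_j$, $U'_j=B'_j$ and $\delta_j=\gamma r_j$. Using \eqref{split} and $e(B'_j\times B'_j)\ge\lambda(B'_j)$, we obtain a function $w_\gamma$ with
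\[
F(w_\gamma,A)\le N(u,A)+\int\varphi_u\,d\sigma+O(\gamma),\qquad|\{w_\gamma\ne u\}|=O(\gamma^2).
\]
Letting $\gamma\to0$ and using lower semicontinuity completes the proof of (b).

It remains to prove (c). The concentration condition holds if and only if all the measures $\mu^{ab}$ are carried by the diagonal. In that case $N=0$ and $F$ is a surface energy. Conversely, let $F$ be a surface energy. Let $B,B'\Subset\Omega$ be balls with disjoint closures, and let $a\ne b$. Comparing the two representations of $F$, we find
\[
0=N(u_B,\Omega)+N(u_{B'},\Omega)-N(u_{B\cup B'},\Omega)
=\int_{(B\times B')\cup(B'\times B)}\frac{d(\mu^{ab}+\mu^{ba})}{|x-y|}.
\]
The marginals do not charge $\partial\Omega$, so $\mu^{ab}$ is carried by the diagonal.
\end{proof}

\section{Examples}\label{sec:ex}

We first show how to check the criterion of Theorem \ref{main} for kernels to which Theorem \ref{main2} does not apply.

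\begin{example}[Periodic media with rigid inclusions]
Let $J_\e(x,y)=\e^{-d-1}J(x/\e,y/\e)$, where $J$ is symmetric, takes values in $[0,+\infty]$, and is invariant under simultaneous integer translations. Suppose that there is a Borel map $\Psi$ such that $\Psi(x)-x$ is bounded and periodic, and
\[
h(x):=\int_{\rr^d}J(x,y)\,|\Psi(x)-\Psi(y)|\,dy
\]
has a finite mean $\bar h$. For instance, $J$ may be $+\infty$ on pairs lying in the same ball of a periodic array of separated balls, and bounded with finite range elsewhere. In that case we take $\Psi$ Lipschitz and constant on each ball.

Put $\Psi_\e:=\e\Psi(\cdot/\e)$. If $g$ is $1$-Lipschitz and locally constant outside a closed set $K$, and $D_\e\to D$, then
\begin{equation}\label{per}
\limsup_{\e\to0}\int_\rr\pi_\e\big(D_\e^2\cap\cut\{g\circ\Psi_\e<\tau\}\big)\,d\tau\le\bar h\,|D\cap K| .
\end{equation}
Indeed, the integral equals $\int_{D_\e^2}|g(\Psi_\e(x))-g(\Psi_\e(y))|\,d\pi_\e$. For fixed $\gamma>0$, the links with $|\Psi_\e(x)-\Psi_\e(y)|>\gamma$ contribute $o(1)$, by periodicity and dominated convergence. The others contribute only if $\dist(\Psi_\e(x),K)\le\gamma$. Since $h(\cdot/\e)\rightharpoonup\bar h$ weakly in $L^1$, letting $\gamma\to0$ gives \eqref{per}.

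Take $D_\e=\Omega$ and $g=\min\{\dist(\cdot,Q),\delta\}$ in \eqref{per}. By Fatou's lemma and lower semicontinuity as $\delta\to0$, we get $P_0(Q)\le2d\bar h\,r^{d-1}$. Next, let $D_\e$ be a recovery sequence for the complement of the slab $\{s<x_i<t\}$, and let $g$ be $x_i$ truncated at $s$ and $t$. The right-hand side of \eqref{per} vanishes. So there is $\tau\in(s,t)$ such that, with $E_\e:=\{\Psi^i_\e<\tau\}$, the last term in
\[
P_\e(D_\e\cap E_\e)+P_\e(D_\e\setminus E_\e)=P_\e(D_\e)+2\pi_\e(D_\e^2\cap\cut E_\e)
\]
has lower limit zero. This proves \eqref{A} for $P_0$. By Theorem \ref{main}, every $\Gamma$-limit of multiphase energies comparable with $J_\e$ is a surface energy.
\end{example}

\begin{example}[A vanishing range does not imply locality]
Let $\Omega=(0,1)$ and $\e=1/n$. Split the $j$-th interval of length $\e$ into a part $T_j$ of length $\e^2$ and the remainder $B_j$. Let $J_\e$ be symmetric and constant on $B_j\times B_{j+1}$, $T_j\times T_{j+1}$ and $B_j\times T_j$, with integrals $\frac12$, $\frac12$ and $\frac\e2$ respectively. Let it vanish outside these sets and their reflections. If $\beta_j$ and $\tau_j$ are the volume fractions of $E$ in $B_j$ and $T_j$, then
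\[
P_\e(E)\ge\sum_j\big(|\beta_{j+1}-\beta_j|+|\tau_{j+1}-\tau_j|+\e|\beta_j-\tau_j|\big),
\]
with equality if all the fractions are $0$ or $1$. By the Poincar\'e inequality, the last two terms add up to at least $\e\sum_j|\beta_j-\bar\tau|$, where $\bar\tau$ is the mean of the $\tau_j$. Hence
\[
P_0(E)=\Per(E;\Omega)+\min\{|E|,1-|E|\}.
\]
The interactions have range at most $2\e$ and \eqref{G} holds, but \eqref{A} fails for the slab $(\frac13,\frac23)$. The obstruction is the thin sequence $\bigcup_jT_j$.
\end{example}

\begin{example}[The role of (C) and (M)]
Let $Y=\{y_1,y_2,y_3\}$, with indices taken modulo $3$, and let $T_\e\subset\Omega$ satisfy $0<|T_\e|\to0$. Put $f_\e(x,y,y_i,y_{i+1}):=\chi_{T_\e}(y)/|T_\e|$, and $f_\e:=0$ for the other pairs of phases. Then $F_\e(u)$ is a convex combination of the volumes $|\{u=y_i\}|$, whose weights depend only on $u|_{T_\e}$. Therefore
\[
F(u)=\min_i|\{u=y_i\}| .
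\]
This functional vanishes on all two-phase functions, so \eqref{G} and \eqref{A} hold for every pair of phases. But a functional of the form \eqref{rep} which vanishes on two-phase $BV$ functions vanishes on all of $BV(\Omega;Y)$, whereas $F$ does not. Hence (C) cannot be omitted from Theorem \ref{main}.

Here $\int_\Omega k_\e(x,y)\,dy$ is uniformly bounded. Moreover, if $T_\e$ is asymptotically equidistributed, the inequality in (M) holds whenever $U$ is a cube. So in Theorem \ref{main2} it is not enough to control one marginal, nor to test (M) on cubes. We do not claim that (M) is necessary for \eqref{rep}.
\end{example}

\begin{example}[The limit outside $BV$]
Let $d=2$, and let $E\Subset\Omega$ be the domain bounded by a Koch snowflake. With $\rho_\e$ as in \eqref{AFLhyp}, consider
\[
J_\e(x,y):=\frac{\rho_\e(y-x)}{|y-x|},\qquad J'_\e(x,y):=J_\e(x,y)\big(1-|\chi_E(x)-\chi_E(y)|\big).
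\]
Both kernels satisfy (M). By \cite{P} (see \cite[Theorem 4.1]{AFL}), the nonlocal perimeters of $J_\e$ converge on every Lipschitz open set to $\kappa\Per$, for some $\kappa>0$. Let $P'_0$ be a $\Gamma$-limit for $J'_\e$. Localizing in the components of $\Omega\setminus\partial E$ gives
\[
\kappa\Per(E';\Omega\setminus\partial E)\le P'_0(E')\le\kappa\Per(E';\Omega).
\]
Since $\partial E$ is purely unrectifiable, $P'_0=P_0$ on all sets $E'$ of finite perimeter. Nevertheless $P'_0(E)=0$ and $P_0(E)=+\infty$. Thus, without a coerciveness assumption, the densities in Theorems \ref{main} and \ref{main2} cannot determine the limit outside $BV(\Omega;Y)$.
\end{example}

\end{document}
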